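# Yang–Baxter maps of matrix pencils with arbitrary leading coefficient, and Liouville integrability of their transfer maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kouloukas and Papageorgiou constructed Poisson Yang–Baxter maps with Lax matrix $X-zB$ for invertible $B$, first for $2\times2$ and then for $n\times n$ matrices. We give one explicit formula that defines such a map for every $n$ and every $B$, including singular and nilpotent $B$. We then prove that the transfer maps are Liouville integrable for every period and on all symplectic leaves of regular pencils. No genericity is assumed on $B$ or on the Jordan types of the leaves. We also prove Liouville integrability of the transfer maps with commuting, invertible, site-dependent leading coefficients.

## 1. Introduction

### 1.1 Previous results

A Yang–Baxter (YB) map is a map $R:(X,Y)\mapsto(U,V)$ satisfying $R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23}$. Kouloukas and Papageorgiou [KP1] obtained a Poisson YB map from the refactorization problem
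$$(U-zB)(V-zB)=(Y-zB)(X-zB) \tag{1}$$
with $B\in GL_2(\mathbb C)$. They conjectured an $n\times n$ formula and found it in [KP2], where the two factors may have different commuting invertible leading coefficients. See [AKP, §1.2] for the general statement and [Od] for monic factors. Two problems remained.

*Singular leading coefficients.* These have been treated family by family: $2\times2$ matrices [KP1, KP2], limits of diagonal $3\times3$ leading coefficients [AKP], and vector and matrix maps of nonlinear Schrödinger type [KRM, Ts]. For nilpotent $B$, equation (1) may define only a correspondence, even on symplectic leaves [RV, KP1].

*Integrability.* Veselov [Ve] attached commuting transfer maps to a reversible YB map. Reshetikhin and Veselov [RV] established their Poisson property. They noted that for $B=1$ the spectral invariants are too few for complete integrability, and left the full analysis open. In [KP2] the transfer maps are "believed to be integrable in the Liouville sense". The missing step is to produce enough independent commuting integrals; see also [Ko].

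Integrability has been verified for particular maps, for example for $R$ itself (period two) in [AKP]. For generic leaves and generic leading coefficient, the relevant Hamiltonians are those of the classical magnetic chain, treated by separation of variables in [Sc, Ge]. For one site they form a Mishchenko–Fomenko algebra. Panyushev and Yakimova [PY] proved that this algebra is complete on regular and on semisimple orbits for every regular shift, and on all orbits for a generic shift.

### 1.2 Setting

We work over $\mathbb C$. The Sklyanin bracket on matrix polynomials of bounded degree is
$$\{L_{ij}(z),L_{kl}(u)\}=\frac{L_{kj}(z)L_{il}(u)-L_{il}(z)L_{kj}(u)}{z-u}.$$
We use two standard facts [BBT, RV]: multiplication of matrix polynomials is a Poisson map, and the coefficients of $\det(L(z)-w)$ are in involution.

Fix any $B\in\mathrm{Mat}_n$ and write $L_X=X-zB$. The bracket restricts to the *$B$-bracket*
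$$\{X_{ij},X_{kl}\}=B_{il}X_{kj}-B_{kj}X_{il}.$$
For invertible $a,b$, the map $X\mapsto aXb$ takes the $B$-bracket to the $aBb$-bracket.

The set $G_B=\{g\in \mathrm{Mat}_n:\det(1+gB)\ne0\}$ is a connected algebraic group under $g\circ h=g+h+gBh$. It acts by
$$g\cdot X=(1+Bg)X(1+gB)^{-1},\qquad\text{so that}\qquad L_{g\cdot X}=(1+Bg)L_X(1+gB)^{-1}.$$
The infinitesimal action $BkX-XkB$ is the Hamiltonian vector field of $\operatorname{tr}(kX)$. Hence the orbits are the symplectic leaves. For $B=1$ they are the conjugacy classes.

A *frame of size $r$* for $L_X$ is a tuple $\mathfrak f=(P,Q,\Lambda,J)$, with $P,Q\in GL_n$, $\Lambda\in\mathrm{Mat}_r$ and $J\in\mathrm{Mat}_{n-r}$, such that
$$X-zB=P\begin{pmatrix}\Lambda-z&0\\0&1-zJ\end{pmatrix}Q^{-1}. \tag{2}$$
It is a *Weierstrass frame* if $J$ is nilpotent. The pencil is *regular* if $\det L_X\not\equiv0$. By the Weierstrass normal form, every regular pencil has a Weierstrass frame, of size $r=\deg\det L_X$.

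Let $\Phi$ consist of the first $r$ columns of $Q$, and $\Psi$ of the first $r$ rows of $P^{-1}$. Then
$$L_X\Phi=B\Phi(\Lambda-z),\qquad \Psi L_X=(\Lambda-z)\Psi B,\qquad \Psi B\Phi=1. \tag{3}$$

For $\Lambda'\in\mathrm{Mat}_r$ put $\mathfrak f[\Lambda']=P\operatorname{diag}(\Lambda',1)Q^{-1}$. The tuple $g\mathfrak f=((1+Bg)P,(1+gB)Q,\Lambda,J)$ is a frame for $L_{g\cdot X}$, and $(g\mathfrak f)[\Lambda']=g\cdot\mathfrak f[\Lambda']$.

A Weierstrass frame $\mathfrak f$ defines a *family of leaves*
$$\mathcal O(\Lambda')=G_B\cdot\mathfrak f[\Lambda'],\qquad \Lambda'\in\mathrm{Mat}_r .$$
Every leaf consisting of regular pencils belongs to such a family. Acting by $g=Q\operatorname{diag}(c-1,0)P^{-1}$ replaces $\Lambda'$ by $c\Lambda'c^{-1}$. So the leaf depends only on the conjugacy class of $\Lambda'$, which serves as the YB parameter.

### 1.3 New results

Let $L_X,L_Y$ have Weierstrass frames of the same size, and suppose that $\Lambda_X$ and $\Lambda_Y$ have disjoint spectra. Then the Sylvester equation
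$$\Lambda_XS-S\Lambda_Y=\Psi_X\Phi_Y$$
has a unique solution $S$. Call $(X,Y)$ *admissible* if moreover $S$ is invertible. In that case define $R(X,Y)=(U,V)$ by
$$T=\Phi_YS^{-1}\Psi_X,\qquad U=Y+BT,\qquad V=X-TB. \tag{4}$$

**Theorem 1.** *Let $n$ and $B\in\mathrm{Mat}_n$ be arbitrary.*

*(a) For admissible $(X,Y)$, the pair (4) does not depend on the frames. It is the unique solution of (1) such that $\det L_U$ and $\det L_V$ are nonzero constant multiples of $\det L_X$ and $\det L_Y$ respectively, and*
$$L_V(z)L_X(z)^{-1}\to1\quad\text{as }z\to\infty. \tag{5}$$

*(b) In any family of leaves, if $\Lambda_1,\Lambda_2$ have disjoint spectra, then $R$ is a birational symplectic self-map of $\mathcal O(\Lambda_1)\times\mathcal O(\Lambda_2)$. These maps satisfy $R_{21}R_{12}=\mathrm{id}$ and the Yang–Baxter equation.*

*(c) Taking $r=\operatorname{rank}B$, formula (4) defines a birational Poisson YB map of $\mathrm{Mat}_n\times\mathrm{Mat}_n$.*

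For invertible $B$, condition (5) is automatic, so $R$ is the map of [KP1, KP2]. For singular $B$, condition (5) removes the ambiguity in (1).

For example, the two singular pencils of [KP1, §5] are
$$\begin{pmatrix}x_1x_2+a-z&x_1\\x_2&1\end{pmatrix},\qquad \begin{pmatrix}x_1&a-x_1x_2-z\\-1&x_2\end{pmatrix}.$$
Here $r=1$. If $Y$ has coordinates $y_1,y_2$ and parameter $b$, then $T=(a-b)\Phi_Y\Psi_X/(\Psi_X\Phi_Y)$. Up to scale, $\Phi_Y=(1,-y_2)^t$ and $\Psi_X=(1,-x_1)$ in the first case, while $\Phi_Y=(y_2,1)^t$ and $\Psi_X=(1,x_1)$ in the second. Formula (4) gives exactly the Adler–Yamilov map and the KdV lift, which were obtained there by limits.

Now fix a family of leaves and a period $N$, and put
$$\mathcal P=\mathcal O(\Lambda_1)\times\dots\times\mathcal O(\Lambda_N),\qquad M(z)=L_{X_1}\cdots L_{X_N}.$$
We use the same label $\Lambda_i$ for equal leaves. The *spectral invariants* are the coefficients of $\det(M(z)-w)$. Two kinds of moves preserve them:

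- An *exchange* replaces adjacent entries $(X_i,X_{i+1})=(Y,X)$ by $(U,V)$. It is allowed when their labels have disjoint spectra, and it transposes these labels.
- The *shift* is $(X_1,\dots,X_N)\mapsto(X_2,\dots,X_N,X_1)$.

A *transfer map* is any composition of moves that restores the sequence of labels. By Theorem 1 it is a birational symplectic self-map of $\mathcal P$. Up to the numbering of sites, this definition includes $R$ itself, Veselov's maps $R_{i,i+N-1}\cdots R_{i,i+1}$, and the periodic staircase maps.

A birational symplectic map of a variety of dimension $2m$ is *Liouville integrable* if it preserves $m$ algebraically independent regular functions in involution.

**Theorem 2.** *Let $n$, $B$, $N$, the family of leaves and $\Lambda_1,\dots,\Lambda_N$ be arbitrary, and let $\dim\mathcal P=2m$. There are algebraically independent regular functions $I_1,\dots,I_m$ on $\mathcal P$ that are in involution and are preserved by all transfer maps. They also Poisson commute with the spectral invariants.*

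**Theorem 3.** *Let $B_1,\dots,B_N$ be invertible, let $\mathcal O_i$ be any leaf of the $B_i$-bracket, and let $\mathcal P=\prod\mathcal O_i$ have dimension $2m$. Put $M(z)=(X_1-zB_1)\cdots(X_N-zB_N)$.*

*(a) Suppose $K=B_1\cdots B_N$ is cyclic, that is, all its eigenspaces are one-dimensional. Then the spectral invariants include $m$ algebraically independent functions on $\mathcal P$.*

*(b) Suppose the $B_i$ commute, with no condition on $K$. Then every transfer map on $\mathcal P$ of the YB map of [KP2], as defined in §6, is Liouville integrable.*

To my knowledge, Theorem 1 is new for general singular $B$, and Theorems 2 and 3 are new beyond the special and generic cases listed in §1.1. The case $N=1$ of Theorem 3(a) shows that the Mishchenko–Fomenko algebra of $\mathfrak{gl}_n$ is complete on every orbit for every regular shift. (Add a scalar to make the shift invertible.) This strengthens the results of [PY] quoted above in type A.

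Pencils with identically zero determinant are not treated. The integrals in Theorem 2 are produced by a finite algorithm, rather than a closed formula.

## 2. The exchange of two factors

We need (4) for frames that are not necessarily Weierstrass. The formula is modelled on the realization of a rational matrix function with prescribed zeros and poles [BGR].

Call $\Lambda$ and $J$ *nonresonant* if no eigenvalue of $\Lambda$ times an eigenvalue of $J$ equals $1$. The maps $h\mapsto h-\Lambda hJ$ and $h\mapsto h-Jh\Lambda$ are then invertible. Nonresonance is automatic when $J$ is nilpotent.

Given a frame, its *coordinates* are
$$\hat X=P^{-1}XQ,\qquad \hat B=P^{-1}BQ=\operatorname{diag}(1,J),\qquad \hat g=Q^{-1}gP.$$
They identify the action of $G_B$ with that of $G_{\hat B}$.

**Lemma 4.** *Let $Y-zB_1$ and $X-zB_2$ have frames $\mathfrak f_1$ and $\mathfrak f_2$ of the same size, where $\mathfrak f_i=(P_i,Q_i,\Lambda_i,J_i)$ and $\Lambda_1,\Lambda_2$ have disjoint spectra. Take $\Phi$ from $\mathfrak f_1$ and $\Psi$ from $\mathfrak f_2$. Assume that the solution of $\Lambda_2S-S\Lambda_1=\Psi\Phi$ is invertible, and put*
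$$T=\Phi S^{-1}\Psi,\qquad U=Y+B_1T,\qquad V=X-TB_2.$$

*(i) We have $(U-zB_1)(V-zB_2)=(Y-zB_1)(X-zB_2)$, and*
$$(V-zB_2)(X-zB_2)^{-1}=1-\Phi S^{-1}(\Lambda_2-z)^{-1}\Psi .$$

*(ii) Suppose $(\Lambda_2,J_1)$ and $(\Lambda_1,J_2)$ are nonresonant. Then $U=\gamma_1\cdot\mathfrak f_1[\Lambda_2]$ and $V=\gamma_2\cdot\mathfrak f_2[\Lambda_1]$, where the $\gamma_i\in G_{B_i}$ are regular functions of the two frames.*

*(iii) Under the same hypothesis, there are frames for $U,V$, with the same $J_1,J_2$, for which the construction applied to $(U,V)$ returns $(Y,X)$.*

*Proof.* (i) By (3), the difference of the two products is
$$B_1T(X-zB_2)-(Y-zB_1)TB_2-B_1T^2B_2
=B_1\Phi S^{-1}\big(\Lambda_2S-S\Lambda_1-\Psi\Phi\big)S^{-1}\Psi B_2=0.$$
The second identity follows from $\Psi B_2(X-zB_2)^{-1}=(\Lambda_2-z)^{-1}\Psi$.

(ii) Put
$$\Lambda'=\Lambda_1+S^{-1}\Psi\Phi=S^{-1}\Lambda_2S,\qquad \Lambda''=\Lambda_2-\Psi\Phi S^{-1}=S\Lambda_1S^{-1}.$$
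In the coordinates of $\mathfrak f_1$ and $\mathfrak f_2$ respectively,
$$\hat U=\begin{pmatrix}\Lambda'&C'\\0&1\end{pmatrix},\qquad \hat V=\begin{pmatrix}\Lambda''&0\\C''&1\end{pmatrix}$$
for some blocks $C',C''$. Solve $h'-\Lambda'h'J_1=C'$ and $J_2h''\Lambda''-h''=C''$. Direct multiplication gives
$$\hat U=\begin{pmatrix}0&h'\\0&0\end{pmatrix}\cdot\operatorname{diag}(\Lambda',1),\qquad
\hat V=\begin{pmatrix}0&0\\h''&0\end{pmatrix}\cdot\operatorname{diag}(\Lambda'',1), \tag{6}$$
where the dot denotes the group action. We also have
$$\operatorname{diag}(c-1,0)\cdot\operatorname{diag}(\Lambda,1)=\operatorname{diag}(c\Lambda c^{-1},1).$$
Taking $c=S^{-1}$ and $c=S$ and composing with (6) gives $\gamma_1$ and $\gamma_2$. Every step is regular in the frames.

(iii) Formula (6) supplies a frame for $U$ with data $(\Phi,\Lambda',J_1)$ and a frame for $V$ with data $(\Psi,\Lambda'',J_2)$. Indeed, the upper unitriangular factor leaves the first $r$ columns of $Q_1$ unchanged, and the lower one leaves the first $r$ rows of $P_2^{-1}$ unchanged. The new Sylvester equation $\Lambda''\tilde S-\tilde S\Lambda'=\Psi\Phi$ has the solution $\tilde S=-S$. So $T$ is replaced by $-T$. ∎

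**Lemma 5.** *Let $A_1A_2=A_1'A_2'$ be products of square polynomial matrices. Suppose the zeros of $\det A_i$ and $\det A_i'$ lie in a finite set $Z_i$, with $Z_1\cap Z_2=\emptyset$. If $A_2'A_2^{-1}\to1$ at infinity, then $A_i=A_i'$ for $i=1,2$.*

*Proof.* The rational matrix $A_2'A_2^{-1}=A_1'^{-1}A_1$ can have finite poles only in $Z_1\cap Z_2$. It is therefore polynomial, and so equals $1$. ∎

## 3. Proof of Theorem 1

**Independence of frames.** For a Weierstrass frame, (2) gives
$$L_X^{-1}=\Phi(\Lambda-z)^{-1}\Psi+\text{a polynomial in }z.$$
Hence $-\Phi\Psi$ is the coefficient of $z^{-1}$ in the expansion of $L_X^{-1}$ at infinity. This coefficient is a regular function on $\{X:\deg\det L_X=r\}$. It determines the column space of $\Phi$ and the row space of $\Psi$. A basis of either space determines the corresponding $\Lambda$ by (3), since $B\Phi$ and $\Psi B$ have rank $r$.

A change of bases replaces $(\Phi_Y,\Lambda_Y)$ by $(\Phi_Yc,c^{-1}\Lambda_Yc)$ and $(\Psi_X,\Lambda_X)$ by $(e\Psi_X,e\Lambda_Xe^{-1})$. Then $S$ becomes $eSc$ and $T$ is unchanged. Bases can be chosen regularly on Zariski open sets. So, for fixed $r$, admissibility is an open condition and $R$ is regular on admissible pairs.

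Part (a) now follows from Lemma 4(i), Lemma 4(ii) and Lemma 5.

**Birationality.** Let $X\in\mathcal O(\Lambda_1)$ and $Y\in\mathcal O(\Lambda_2)$. Replacing $Y$ by $g\cdot Y$ changes the right side of the Sylvester equation to
$$\Psi_X\Phi_Y+\Psi_X\,g\,(B\Phi_Y).$$
Both $\Psi_X$ and $B\Phi_Y$ have rank $r$, so this is a surjective affine function of $g\in\mathrm{Mat}_n$. Thus $S$ is invertible for generic $g$, and admissible pairs are dense in $\mathcal O(\Lambda_1)\times\mathcal O(\Lambda_2)$.

By Lemma 4(ii), $R$ maps these pairs into the same product. By Lemma 4(iii), $R(V,U)=(Y,X)$. Hence $R$ is birational and $R_{21}R_{12}=\mathrm{id}$.

**The Yang–Baxter equation.** As in [Ve], we use uniqueness of a triple factorization. Apply either side of the equation to a generic triple $(X,Y,Z)$ whose labels have pairwise disjoint spectra. By (5), each step replaces two adjacent factors $A_1A_2$ of the product by $(A_1g^{-1})(gA_2)$, where $g$ is rational and $g(\infty)=1$. Either side therefore yields a factorization
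$$L_ZL_YL_X=(L_Zg_1^{-1})(g_1L_Yg_2^{-1})(g_2L_X),\qquad g_1(\infty)=g_2(\infty)=1.$$
The three new factors are pencils whose determinants have the zeros of $\det L_X$, $\det L_Y$ and $\det L_Z$, in this order. Apply Lemma 5 to the two factorizations, splitting after the first factor and then after the second. They coincide.

**The Poisson property.** We first show that the map from frames to pencils given by (2), with $B$ allowed to vary, is a submersion at every Weierstrass frame. In frame coordinates its derivative is
$$(\alpha,\beta,\delta\Lambda,\delta J)\mapsto \alpha\hat L-\hat L\beta+\operatorname{diag}(\delta\Lambda,-z\,\delta J),\qquad \hat L=\operatorname{diag}(\Lambda-z,1-zJ).$$
The diagonal blocks can be prescribed using $\alpha_{11},\delta\Lambda,\alpha_{22},\delta J$. The upper right block is
$$(\alpha_{12}-\Lambda\beta_{12})+z(\beta_{12}-\alpha_{12}J).$$
If it vanishes, then $\alpha_{12}=\Lambda\alpha_{12}J$, which forces $\alpha_{12}=\beta_{12}=0$. By dimension, this block can be prescribed arbitrarily. The same argument applies to the lower left block.

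Fix an admissible pair. All nearby pencils $Y-zB_1$ and $X-zB_2$ then have frames depending holomorphically on them. Lemma 4 gives maps $\sigma_{B_1,B_2}:(Y,X)\mapsto(U,V)$, jointly holomorphic in all variables. They satisfy $\mu\circ\sigma_{B_1,B_2}=\mu$, where $\mu(Y,X)=(Y-zB_1)(X-zB_2)$.

On a dense subset of this neighbourhood, $B_1$ and $B_2$ are invertible and $\det\mu$ has simple zeros. There $d\mu$ is injective at $(U,V)$. Indeed, a vector in its kernel satisfies
$$(U-zB_1)^{-1}\delta U=-\delta V(V-zB_2)^{-1}.$$
This matrix has no finite poles and vanishes at infinity, so it is zero.

Let $\pi$ be the product Poisson tensor. Since $\mu$ is Poisson and $\mu\sigma=\mu$, the bivectors $\sigma_*\pi_{(Y,X)}$ and $\pi_{(U,V)}$ have the same image under $\bigwedge^2d\mu$. They are therefore equal on the dense subset, and everywhere by continuity. In particular $\sigma_{B,B}$ is Poisson.

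If a pencil with a frame of size $r$ has determinant of degree $r$, then $\det(1-zJ)$ is constant, so the frame is Weierstrass. On such pencils $\sigma_{B,B}(Y,X)=R(X,Y)$. Restricting to the leaves completes the proof of (b).

For (c), the equality $\deg\det L_X=\operatorname{rank}B$ holds on a dense open subset of $\mathrm{Mat}_n$. Disjointness of spectra is generic, because $X\mapsto X+cB$ translates the spectrum. So admissible pairs form a dense open set, and the preceding arguments apply to it. ∎

## 4. Isospectral submanifolds are isotropic

A conjugacy class in $\mathrm{Mat}_q$ carries the Kirillov–Kostant form
$$\Omega_C([a,C],[b,C])=\operatorname{tr}(C[a,b])=\operatorname{tr}(a[b,C]).$$
Up to a sign convention, this is the symplectic form of the $1$-bracket. If $C=hC_0h^{-1}$ with $C_0$ constant, the Maurer–Cartan equation gives
$$C^*\Omega=-d\operatorname{tr}(C\,dh\,h^{-1}). \tag{7}$$

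The next lemma is the key step. It shows that along an isospectral family these forms acquire no poles, even where the Jordan type jumps. The proof uses, in coordinates, the relative 2-form on the Grothendieck–Springer resolution; compare [CG, Ch. 3].

**Lemma 6.** *Let $Z$ be a connected complex manifold. Let $C:Z\times\mathbb C\to\mathrm{Mat}_q$ be holomorphic, with $\det(C(x,u)-z)$ independent of $x$. Then there are 2-forms $\omega_u$ on $Z$, jointly holomorphic in $(x,u)$, with the following property. Whenever $C(\cdot,u)$ maps an open set $W\subset Z$ into one conjugacy class,*
$$\omega_u|_W=C(\cdot,u)^*\Omega .$$

*Proof.* For fixed $u$, the ranks of the matrices $(C(x,u)-\lambda)^j$, with $\lambda$ an eigenvalue and $j\le q$, are all maximal on a dense open subset of $Z$. This subset is mapped into one class. So the stated property determines $\omega_u$, and it suffices to construct the forms near each point $(x_0,u_0)$. Throughout the proof, $d$ is the differential along $Z$.

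*Construction.* By Puiseux's theorem, after a substitution $u=u_0+t^e$ the eigenvalues are holomorphic functions $\lambda_1(t),\dots,\lambda_q(t)$. Over the field of meromorphic germs at $(x_0,0)$, the matrix $C$ therefore preserves a complete flag with successive eigenvalues $\lambda_i(t)$.

The ring of holomorphic germs is factorial. So we can scale the Plücker coordinates of each subspace of the flag to be holomorphic and without a common factor. On a small neighbourhood, the flag is then holomorphic outside an analytic set $E$ of codimension at least two in the $(x,t)$-space.

Near any point outside $E$, choose a holomorphic invertible matrix $g$ adapted to the flag. Then $b=g^{-1}Cg$ is upper triangular with diagonal $(\lambda_i(t))$. Put
$$\eta_t=-d\operatorname{tr}(C\,dg\,g^{-1}).$$
Any other choice has the form $g\beta$ with $\beta$ upper triangular. It changes the 1-form by
$$\operatorname{tr}(b\,d\beta\,\beta^{-1})=\sum_i\lambda_i(t)\,d\log\beta_{ii}.$$
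This is closed, because the $\lambda_i$ do not depend on $x$. Thus $\eta$ is well defined outside $E$. By Hartogs' theorem its coefficients extend holomorphically across $E$.

*Identification.* Fix $t$, and let $W$ be a nonempty open set that $C(\cdot,u)$ maps into one class. Since $E$ has codimension at least two, it contains no open piece of the hypersurface $Z\times\{t\}$. After shrinking $W$, we may therefore assume that $g$ is defined on $W\times\{t\}$. We may also assume that $C=hC_0h^{-1}$ there, with $h$ holomorphic and $C_0$ constant and upper triangular.

Put $f=g^{-1}h$, so that $b=fC_0f^{-1}$. Bruhat cells are determined by the ranks of corner submatrices. After shrinking $W$ again, $f$ thus takes values in one cell. So $f=\beta w\beta'$, with $w$ a constant permutation matrix and $\beta,\beta'$ holomorphic and upper triangular. Then
$$\operatorname{tr}(C\,dh\,h^{-1})-\operatorname{tr}(C\,dg\,g^{-1})
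=\operatorname{tr}(b\,df\,f^{-1})
=\operatorname{tr}(b\,d\beta\,\beta^{-1})+\operatorname{tr}(C_0\,\beta'^{-1}d\beta').$$
Both terms on the right are constant linear combinations of logarithmic differentials, so they are closed. By (7), $\eta_t=C(\cdot,u)^*\Omega$ on the shrunken set. The argument applies inside every nonempty open subset of the original $W$. So the equality holds on a dense subset of $W$, and hence on $W$.

In particular $\eta_t$ depends only on $t^e$. It is therefore holomorphic in $u$, and we set $\omega_u=\eta_t$. ∎

**Proof of Theorem 3(a).** The maps $X_i\mapsto C_i=B_i^{-1}X_i$ identify $\mathcal P$ symplectically with a product of conjugacy classes. Define an operator $A$ on $(\mathbb C^n)^N$ by $(Av)_i=B_i^{-1}v_{i-1}$, with indices modulo $N$. For $x\in\mathcal P$ put
$$C(x,u)=\operatorname{diag}(C_1,\dots,C_N)-uA .$$
Multiplying $C(x,u)-z$ on the left by $\operatorname{diag}(B_i)$ gives the operator $v\mapsto((X_i-zB_i)v_i-uv_{i-1})_i$. Block elimination yields
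$$\det K\cdot\det(C(x,u)-z)=\det(M(z)-u^N). \tag{8}$$

The matrix $A$ is cyclic. Indeed, if $Av=\lambda v$, then $v_{i-1}=\lambda B_iv_i$. So $v$ is determined by $v_N$, and $v_N=\lambda^NKv_N$. Since $K$ is cyclic, these vectors form a space of dimension at most one.

Let $Z\subset\mathcal P$ be a connected complex submanifold on which all spectral invariants are constant. By (8), Lemma 6 applies to $C$ on $Z\times\mathbb C$. At $u=0$ all of $Z$ is mapped into one class, and $\omega_0$ is the restriction to $Z$ of the product symplectic form of $\mathcal P$.

Fix $x\in Z$ and $\delta,\delta'\in T_xZ$. As $u\to\infty$, we have $C/u\to-A$ uniformly near $x$. For large $u$, the matrices $C(\cdot,u)$ near $x$ are thus cyclic with a common characteristic polynomial. They lie in one conjugacy class. Hence the equation
$$[a,\,C(x,u)/u]=\delta C/u$$
has a solution $a$, and $\omega_u(\delta,\delta')=\operatorname{tr}(a\,\delta'C)$.

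The matrices $\delta C$ and $\delta'C$ do not depend on $u$. The operator $a\mapsto[a,D]$ has constant rank for $D$ near the cyclic matrix $-A$, so its pseudoinverse is bounded there. We can therefore choose $a=O(1/|u|)$.

It follows that the entire function $u\mapsto\omega_u(\delta,\delta')$ tends to zero at infinity. By Liouville's theorem it vanishes identically. Taking $u=0$ shows that $Z$ is isotropic, so $\dim Z\le m$.

Let $\rho$ be the maximal rank of the differentials of the spectral invariants. Near a point where this rank is attained, their common level set is a submanifold of dimension $2m-\rho$. Hence $\rho\ge m$. ∎

## 5. Proof of Theorem 2

We deform to the situation of Theorem 3(a) and pass to the limit. The following form of Ziglin's lemma [Zi] ensures that no integrals are lost.

**Lemma 7.** *Let $\mathcal Y$ be a smooth irreducible variety. Let $\Gamma\subset\mathcal Y\times\mathbb C$ be Zariski open, with nonempty fibre $\Gamma_0$ over $s=0$. Let $H_1,\dots,H_m$ be regular on $\Gamma$, with $dH_1\wedge\dots\wedge dH_m\not\equiv0$, where $d$ is taken along $\mathcal Y$. Then there are*
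$$F_1,\dots,F_m\in\mathbb C[H_1,\dots,H_m,s^{-1}]$$
*that are regular on $\Gamma$ and whose restrictions to $\Gamma_0$ are algebraically independent.*

*Proof.* Start with $F_j=H_j$. Let $\nu$ be the order of vanishing of $dF_1\wedge\dots\wedge dF_m$ along $s=0$. If $\nu=0$, we are done.

Otherwise the restrictions $F_j|_{\Gamma_0}$ satisfy a nonzero polynomial relation $\varphi$, which we choose of least degree. Some derivative $\partial_j\varphi$ is a nonzero polynomial. By minimality, $\partial_j\varphi(F)$ does not vanish identically on $\Gamma_0$.

Replace $F_j$ by the regular function $\varphi(F)/s$. The wedge product is multiplied by $\partial_j\varphi(F)/s$, so $\nu$ decreases by exactly one. Repeat until $\nu=0$. ∎

**Step 1: a deformation that preserves the dimension of the leaves.** Let $P,Q,J$ come from the Weierstrass frame defining the family. Choose $P'$ with
$$P'\operatorname{diag}(1,J+1)Q^{-1}=\operatorname{diag}(1,2,\dots,n),$$
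and put
$$P_s=P+s(P'-P),\qquad \hat B_s=\operatorname{diag}(1,J+s),\qquad B_s=P_s\hat B_sQ^{-1}.$$
At $s=0$ we recover $B$. For all but finitely many $s$, the matrix $B_s$ is invertible and $B_s^N$ has distinct eigenvalues, since this holds at $s=1$.

Let $\Sigma$ be the set of $s$ for which $P_s$ is invertible and $J+s$ is nonresonant with every $\Lambda_i$. It is cofinite and contains $0$. For $s\in\Sigma$, let $\mathcal P_s$ be the product of the $B_s$-leaves through the points $P_s\operatorname{diag}(\Lambda_i,1)Q^{-1}$. Then $\mathcal P_0=\mathcal P$.

An element $k\in G_{\hat B_s}$ fixes $\hat X=\operatorname{diag}(\Lambda_i,1)$ exactly when $\hat B_sk\hat X=\hat Xk\hat B_s$. In blocks this reads
$$[k_{11},\Lambda_i]=0,\qquad [k_{22},J]=0,\qquad k_{12}=\Lambda_ik_{12}(J+s),\qquad k_{21}=(J+s)k_{21}\Lambda_i .$$
By nonresonance, the stabilizer is $G_{\hat B_s}\cap\mathfrak s_i$, where
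$$\mathfrak s_i=\{\operatorname{diag}(a,b):[a,\Lambda_i]=0,\ [b,J]=0\}.$$
The linear space $\mathfrak s_i$ does not depend on $s$. In particular $\dim\mathcal P_s=2m$ for every $s\in\Sigma$.

Define the Zariski open set
$$\Gamma=\{(g_1,\dots,g_N,s):s\in\Sigma,\ g_i\in G_{\hat B_s}\}\subset\mathrm{Mat}_n^N\times\mathbb C$$
and the orbit maps
$$\theta_s:\Gamma_s\to\mathcal P_s,\qquad \theta_s(g)=\Big(P_s\big(g_i\cdot\operatorname{diag}(\Lambda_i,1)\big)Q^{-1}\Big)_{i=1}^N .$$
Each $\theta_s$ is a surjective submersion. Its fibres are the cosets of the product of the stabilizers.

**Step 2: the integrals.** The spectral invariants of the spaces $\mathcal P_s$ pull back to regular functions on $\Gamma$. By Theorem 3(a), applied at one generic value of $s$, some $m$ of them satisfy the hypothesis of Lemma 7. Let $F_1,\dots,F_m$ be the resulting functions.

For $s\ne0$, each $F_j(\cdot,s)$ is the pullback of a polynomial in the spectral invariants of $\mathcal P_s$. Fix $g,k\in\Gamma_0$ with $k_i\in\mathfrak s_i$, and write $\circ_s$ for the group law of $\Gamma_s$. For small $s\neq0$ we have
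$$F_j(g\circ_sk,s)=F_j(g,s).$$
Letting $s\to0$ shows that $F_j(\cdot,0)$ is constant on the fibres of $\theta_0$. It therefore descends to a regular function $I_j$ on the homogeneous space $\mathcal P$. By Lemma 7 the $I_j$ are algebraically independent.

**Step 3: involutivity.** Choose a linear complement $\mathfrak m$ to $\bigoplus\mathfrak s_i$ in $\mathrm{Mat}_n^N$. The restriction of $\theta_0$ to $\mathfrak m$ has injective differential at $0$, and $\dim\mathfrak m=2m$. So for small $s$ the maps $\theta_s$ give local coordinates on $\mathcal P_s$, defined on a common neighbourhood of $0\in\mathfrak m$.

The differential of $\theta_s|_{\mathfrak m}$ has a left inverse holomorphic in the point and in $s$. Hence the Poisson tensor in these coordinates is also holomorphic in the point and in $s$.

For $s\ne0$ we have $\{F_j,F_k\}=0$, because the spectral invariants are in involution. By continuity, $\{I_j,I_k\}=0$ on a nonempty open subset of $\mathcal P$, and hence on all of $\mathcal P$. The same argument shows that $I_j$ commutes with every spectral invariant.

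**Step 4: invariance.** We lift the moves to $\Gamma$, which is the same variety for every ordering of the labels. The shift lifts to the cyclic shift of the $g_i$.

A point $(g,s)\in\Gamma$ provides a frame for each factor of $\theta_s(g)$, namely the translate of $(P_s,Q,\Lambda_i,J+s)$ by $Qg_iP_s^{-1}$. Apply Lemma 4 to the frames at sites $i$ and $i+1$. Its nonresonance hypothesis holds because $s\in\Sigma$. With $\hat\gamma_l=Q^{-1}\gamma_lP_s$, part (ii) gives a rational map of $\Gamma$,
$$(g_i,g_{i+1})\mapsto(\hat\gamma_1\circ_sg_i,\ \hat\gamma_2\circ_sg_{i+1}),$$
which fixes $s$ and the other entries, and is regular wherever $\det S\ne0$. By part (i), it preserves $M(z)$ when the two labels are transposed. At $s=0$ the frames are Weierstrass, so this map covers the exchange.

Let $\tau$ be a transfer map, and let $\tilde\tau$ be the composition of the lifts of its moves. Every move is birational. So for generic $g\in\Gamma_0$, all the successive exchanges starting from $\theta_0(g)$ are admissible, and $\tilde\tau$ is holomorphic near $(g,0)$.

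Since $\tau$ restores the labels, $\tilde\tau$ preserves the pulled-back spectral invariants. It also preserves $s$. Hence $F_j\circ\tilde\tau=F_j$ for $s\neq0$, and by continuity for $s=0$. This says that $I_j\circ\tau=I_j$. The functions $I_j$ were chosen independently of $\tau$, so Theorem 2 follows. ∎

## 6. Site-dependent leading coefficients

Let $B_1,\dots,B_N$ be commuting invertible matrices. The exchange of [KP2] is
$$(X_i-zB_i)(X_{i+1}-zB_{i+1})=(U-zB_{i+1})(V-zB_i),$$
where the determinants of the two factors are assumed coprime and are transposed along with the leading coefficients. A transfer map is a composition of such exchanges and cyclic shifts that restores the sequence of pairs $(B_i,\mathcal O_i)$.

**Proof of Theorem 3(b).** Put
$$Y_i=(B_1\cdots B_{i-1})\,X_i\,(B_1\cdots B_i)^{-1}.$$
This identifies $\mathcal P$ symplectically with a product $\mathcal P'$ of conjugacy classes, and
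$$M(z)=(Y_1-z)\cdots(Y_N-z)K.$$

Because the $B_i$ commute, an exchange preserves $(Y_i-z)(Y_{i+1}-z)$ and the other $Y_j$. By Lemma 5 it is the exchange of Theorem 1 for $B=1$.

Write $\mathrm{Ad}_D$ for simultaneous conjugation of the $Y_i$ by $D$. The shift becomes $\mathrm{Ad}_{B_1^{-1}}\circ\rho_K$, where $B_1$ is the coefficient currently in first position and
$$\rho_K(Y_1,\dots,Y_N)=(Y_2,\dots,Y_N,KY_1K^{-1}).$$
Conjugation by any $B_i$ commutes with the exchanges and with $\rho_K$. So a given transfer map has the form $\mathrm{Ad}_D\circ\tau_K$, where $D$ is invertible and commutes with $K$, and $\tau_K$ is a word in exchanges and $\rho_K$. In particular it is birational and symplectic.

Choose an invertible cyclic matrix $K'$ commuting with $D$. For example, in a Jordan basis for $D$, keep the blocks and give them distinct nonzero eigenvalues; this device is used in [Gu]. The matrix $K_s=K+s(K'-K)$ commutes with $D$. It is invertible and cyclic for all but finitely many $s$.

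Whenever $K_s$ is invertible, the map $\mathrm{Ad}_D\circ\tau_{K_s}$ preserves the coefficients of
$$\det\big((Y_1-z)\cdots(Y_N-z)K_s-w\big).$$
These coefficients are in involution on $\mathcal P'$. By Theorem 3(a), applied with leading coefficients $1,\dots,1,K_s$, some $m$ of them are independent for generic $s$.

Apply Lemma 7 on $\mathcal P'\times\mathbb C$. For small $s\neq0$, the resulting functions are in involution and are invariant under $\mathrm{Ad}_D\circ\tau_{K_s}$. The Poisson structure of $\mathcal P'$ does not depend on $s$, and at a generic point the map is holomorphic in $s$ near $0$. Both properties therefore pass to $s=0$, where the $m$ functions are independent. ∎
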